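\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cS{\mathcal S}
\def\cL{\mathcal L}

\title{\bf Sharp conditions for existence and uniqueness for Fokker--Planck equations on Hilbert spaces with measurable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fokker--Planck equation of a semilinear stochastic equation in a Hilbert space. The nonlinear drift $F$ is time dependent, unbounded and only measurable, and the noise need not be invertible. We remove the continuity assumption from the existence theorem of Bogachev, Da Prato and R\"ockner, as they conjectured one could, and we lower the exponent in their Lyapunov condition from $2$ to $1$. If the gradient of the Ornstein--Uhlenbeck semigroup blows up at most like $t^{1/p-1}$, we prove uniqueness and the Chapman--Kolmogorov equations for solutions $\mu$ with $\Phi(|F|)\in L^1(\mu)$, where $\Phi$ is any Young function with $\int_1^\infty\Phi(r)r^{-p-1}dr=\infty$. This condition is optimal for every $p\in[2,\infty)$. For $p=\infty$ uniqueness fails even for bounded drifts.
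\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification AMS}: 60H15, 35Q84, 60J35, 47D07

\section{Introduction}

Fokker--Planck equations with irregular coefficients are well developed in finite dimensions (see \cite{BKRS}, \cite{Tr} and the references there). On Hilbert spaces, Bogachev, Da Prato and R\"ockner \cite{BDR10} proved existence for invertible noise under a Lyapunov condition and a continuity assumption, and uniqueness for dissipative drifts. Further existence results are in \cite{DFR}, \cite{RZZ}, and further uniqueness results in \cite{BDR11}, \cite{BDRS}. Here we assume only that the drift is measurable, and we determine how much integrability is needed for existence and for uniqueness.\medskip

Let $H\ne\{0\}$ be a separable real Hilbert space. We write $\mathcal B_b$ for bounded Borel functions, $\mathcal P(H)$ for probability measures, $\nu(f)=\int f\,d\nu$ and $\|\nu\|_{TV}=\sup_{|f|\le1}\nu(f)$. For $h\in H$ we put $\chi_h(x)=e^{i\langle x,h\rangle}$, and for $s\in[0,T)$ we put $E_s=[s,T]\times H$. The underlying stochastic equation is
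\begin{equation}\label{sde}
dX(t)=(AX(t)+F(t,X(t)))dt+\sqrt C\,dW(t),\qquad t\in[s,T].
\end{equation}
Here $A$ generates a $C_0$-semigroup, $C\in L(H)$ is symmetric and nonnegative, and $W$ is a cylindrical Wiener process. The map $F\colon D(F)\to H$ is Borel on a Borel set $D(F)\subset E_0$, and $|F|:=\infty$ outside $D(F)$. With $D$ denoting the derivative in $x$, the Kolmogorov operator is
$$
L_0u=\partial_tu+\tfrac12{\rm Tr}\,[CD^2u]+\langle x,A^*Du\rangle+\langle F,Du\rangle .
$$
Its domain $D(L_0)$ is spanned by the real and imaginary parts of the functions $\phi(t)\chi_{h(t)}(x)$ with $\phi\in C^1([0,T])$, $\phi(T)=0$ and $h\in C^1([0,T];D(A^*))$. As in \cite[Remark 1.1(ii)]{BDR10}, a measure $\mu=\mu_t(dx)dt$ on $E_s$ with $\mu_t\in\mathcal P(H)$ solves the Fokker--Planck equation with initial condition $\zeta\in\mathcal P(H)$ if $|F|$ and all functions $\langle x,A^*h(t)\rangle$ are $\mu$-integrable and
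\begin{equation}\label{fpe}
\mu(L_0u)=-\zeta(u(s,\cdot))\qquad\forall\,u\in D(L_0).
\end{equation}
By It\^o's formula, the marginal laws of a solution to \eqref{sde} satisfy \eqref{fpe} whenever they have this integrability. For the solutions $p_{s,t}(x,dy)dt$ with $\zeta=\delta_x$ one also wants the Chapman--Kolmogorov equations
\begin{equation}\label{ck}
\int_Hp_{s,t}(x',dy)\,p_{r,s}(x,dx')=p_{r,t}(x,dy),\qquad r<s<t .
\end{equation}
By a Young function we mean a convex $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. We set $\Phi(\infty)=\infty$.\medskip

The first part of the paper (Section 2) concerns existence. Theorem 2.5 of \cite{BDR10} requires that $A$ be self-adjoint and $C^{-1}\in L(H)$. It also requires bounded approximations $F_\alpha$ with continuous components, and a Lyapunov bound for $V^2$, where $V\ge|F|$ is lower semicontinuous. In \cite[Remark 2.6(ii)]{BDR10} the continuity is conjectured to be unnecessary. We prove this. We also replace $V^2$ by $V$ and drop the self-adjointness, the lower semicontinuity and the second moment of $\zeta$. Instead of $C^{-1}\in L(H)$ we use an integrable gradient bound for the Ornstein--Uhlenbeck semigroup $R_t$, so Girsanov's theorem is in general not available. Such a bound was used for \eqref{sde} in \cite{CG}, and Kunze \cite{Ku} deduced from it well-posedness for \emph{bounded} measurable autonomous drifts. Our tool for unbounded drifts is that an $L^1$-bound on the drifts makes the solutions compact in total variation.\medskip

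The second part (Section 3) concerns uniqueness and \eqref{ck}. For general measurable drifts, the best results we know need square integrability. Theorem 4.1 of \cite{BDR11} assumes $C^{-1}\in L(H)$ and $(1+|x|^4)(1+|F|^2)\in L^1(\mu)$. For diagonal $A$ and $C$, Theorem 2.3 and Example 2.1 of \cite{BDRS} reduce this essentially to $|C^{-1/2}F|\in L^2(\mu)$. For drifts outside the range of $\sqrt C$, uniqueness for \eqref{sde} is known if $F$ is bounded \cite{Ku}, locally bounded on the domain of a fractional power of $-A$ and weakly continuous \cite{BOS}, or H\"older continuous \cite{Pr}, \cite{ABGS}. We show that if $\|DR_t\varphi\|_\infty\le ct^{1/p-1}\|\varphi\|_\infty$ in the sense of Hypothesis \ref{hp}, and
\begin{equation}\label{div}
\int_1^\infty\frac{\Phi(r)}{r^{p+1}}\,dr=\infty,
\end{equation}
then at most one solution satisfies $\Phi(|F|)\in L^1(\mu)$. For invertible $C$ one has $p=2$, and $\Phi(r)$ may grow like $r^2/\log r$, below the finite energy condition. For $p>2$ the drift need not take values in the range of $\sqrt C$. In these classes \eqref{ck} holds for all times, without the support condition of \cite[Theorem 3.8]{BDR10}.\medskip

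Section 4 shows that the results are sharp. A bound for the approximating drifts in terms of $\Phi$ guarantees existence if and only if $\Phi$ is superlinear. Condition \eqref{div} is necessary for uniqueness. For $p=2$ we show this for every admissible $A$ and $C$, and for each $p>2$ for a stochastic heat equation. At $p=\infty$ uniqueness fails for a bounded drift. Section 5 treats reaction-diffusion equations with measurable nonlinearity in dimensions $d\le3$.

\section{Existence of solutions of the Fokker--Planck equation}

We begin with the assumption on the linear part. It is in force throughout Sections 2 and 3.

\begin{Hypothesis}\label{h1}
\begin{enumerate}
\item[]
\item[(i)] $Q_t=\int_0^te^{rA}Ce^{rA^*}dr$ is of trace class for all $t>0$.
\item[(ii)] $e^{tA}(H)\subset Q_t^{1/2}(H)$ for all $t>0$, and $\kappa(t):=\|Q_t^{-1/2}e^{tA}\|$ satisfies $K(t):=\int_0^t\kappa(r)dr<\infty$.
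\end{enumerate}
\end{Hypothesis}

In particular $e^{tA}$ is compact for $t>0$. Put $a=\sup_{t\le T}\|e^{tA}\|$. The number $\kappa(t)$ is the best constant in $|e^{tA^*}h|\le\kappa(t)|Q_t^{1/2}h|$. Since $t|e^{tA^*}h|^2\le a^2\int_0^t|e^{rA^*}h|^2dr$ for $t\le T$, condition (ii) holds with $\kappa(t)\le ct^{-1/2}$ on $(0,T]$ whenever $C^{-1}\in L(H)$. So Hypothesis 2.1 of \cite{BDR10} implies ours.

Let $N_{Q_t}$ be the centered Gaussian measure with covariance $Q_t$, and let $R_t\varphi(x)=\int\varphi(e^{tA}x+y)N_{Q_t}(dy)$. The measure $R_t^*\delta_x$ is weakly continuous in $(t,x)\in E_0$, and
\begin{equation}\label{exp}
R_t\chi_h=e^{-\langle Q_th,h\rangle/2}\chi_{e^{tA^*}h},\qquad DR_t\varphi=e^{tA^*}R_tD\varphi\quad(\varphi\in C^1_b(H)).
\end{equation}
For $t>0$ and $\varphi\in\mathcal B_b(H)$ one has $R_t\varphi\in C_b^1(H)$ and
$$
\langle DR_t\varphi(x),h\rangle=\int_H\langle Q_t^{-1/2}e^{tA}h,Q_t^{-1/2}y\rangle\,\varphi(e^{tA}x+y)N_{Q_t}(dy),
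$$
see \cite[Theorem 6.2.2]{DZ}. Hence
\begin{equation}\label{grad}
|DR_t\varphi|\le\kappa(t)(R_t\varphi^2)^{1/2}\le\kappa(t)\|\varphi\|_\infty .
\end{equation}
For $g\in\mathcal B_b(E_s)$ we write $g(t)=g(t,\cdot)$ and set
$$
Ug(t)=\int_t^TR_{r-t}g(r)\,dr,\qquad \cL_Fg=g-\langle F,DUg\rangle .
$$
Formally $\cL_Fg=-L_0Ug$. Let $\cS_{s,\zeta}(F)$ be the set of \emph{mild solutions}, that is, of finite nonnegative measures $\mu$ on $E_s$ with $\mu(|F|)<\infty$ and
\begin{equation}\label{mild}
\mu(\cL_Fg)=\zeta(Ug(s))\qquad\forall\,g\in\mathcal B_b(E_s).
\end{equation}
By \eqref{grad}, bounded pointwise convergence of $g$ implies that of $Ug$ and $DUg$. By the monotone class theorem it therefore suffices to check \eqref{mild} for
\begin{equation}\label{trig}
g(t,x)=e^{i\omega t}\chi_h(x),\qquad(\omega,h)\ \mbox{in a countable dense subset of }\R\times H .
\end{equation}
We shall also use the reference measure $\mathfrak m=dt\otimes\sum_{k\ge1}2^{-k}N_{Q_{1/k}}$.

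\begin{Lemma}\label{l1}
Let $\mu\in\cS_{s,\zeta}(F)$. Then $\mu=\mu_t(dx)dt$ for a unique weakly continuous curve $\mu_t\in\mathcal P(H)$, and $\mu_s=\zeta$. For $s\le t_0\le t\le T$ and $\varphi\in C_b^1(H)$,
\begin{equation}\label{duh}
\mu_t(\varphi)=\mu_{t_0}(R_{t-t_0}\varphi)+\int_{t_0}^t\mu_r(\langle F(r),DR_{t-r}\varphi\rangle)\,dr .
\end{equation}
For $t_0<T$ the restriction of $\mu$ to $E_{t_0}$ lies in $\cS_{t_0,\mu_{t_0}}(F)$. Moreover $\mu\ll\mathfrak m$, and for $0<\varepsilon<T-s$
\begin{equation}\label{smooth}
\int_{s+\varepsilon}^T\|\mu_t-R_\varepsilon^*\mu_{t-\varepsilon}\|_{TV}\,dt\le K(\varepsilon)\,\mu(|F|).
\end{equation}
\end{Lemma}
{\bf Proof}. Taking $g=\phi(t)$ in \eqref{mild} shows that $\mu=\mu_tdt$ with $\mu_t\in\mathcal P(H)$. For $\varphi\in C^1_b(H)$ let $\ell_t(\varphi)$ be the right side of \eqref{duh} with $s,\zeta$ in place of $t_0,\mu_{t_0}$. It is continuous in $t$ by \eqref{exp}. Taking $g=\phi(t)\varphi(x)$ gives $\mu_t(\varphi)=\ell_t(\varphi)$ for a.e.\ $t$.

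Let $\pi_N$ be finite rank orthogonal projections increasing to the identity, and put
$$
\varphi_N(x)=1-\exp(-|x-\pi_Nx|^2-|x|^2/N).
$$
Both $\varphi_N$ and $D\varphi_N$ tend to $0$ boundedly and uniformly on compact sets. For each $x$ the family $R_\tau^*\delta_x$, $\tau\le T$, is tight. So dominated convergence gives
$$
\sup_t|\ell_t(\varphi_N)|\le\zeta\Big(\sup_{\tau\le T}R_\tau\varphi_N\Big)+a\,\mu\Big(|F|\sup_{\tau\le T}R_\tau|D\varphi_N|\Big)\to0 .
$$
Let $J$ be a set of times of full measure on which $\mu_t=\ell_t$ for all $\varphi_N$ and for all $\chi_h$ with $h$ in a countable dense set. By the last display, for every $\varepsilon>0$ all $\mu_t$, $t\in J$, give mass at least $1-\varepsilon$ to the $\varepsilon$-neighbourhood of one compact set. So they form a tight family. Our functions $\chi_h$ separate measures and the $\ell_t(\chi_h)$ are continuous. Hence $(\mu_t)_{t\in J}$ extends to a weakly continuous curve, and then $\mu_t(\varphi)=\ell_t(\varphi)$ for all $t$ and $\varphi$. Subtracting this identity for $(t_0,R_{t-t_0}\varphi)$ from the one for $(t,\varphi)$ gives \eqref{duh}. Integration in $t$ gives \eqref{mild} on $E_{t_0}$ for the functions \eqref{trig}.

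By \eqref{duh} and \eqref{grad},
$$
\|\mu_t-R_\varepsilon^*\mu_{t-\varepsilon}\|_{TV}\le\int_{t-\varepsilon}^t\kappa(t-r)\mu_r(|F(r)|)\,dr,
$$
and \eqref{smooth} follows. By the Cameron--Martin theorem $R_\varepsilon^*\mu_{t-\varepsilon}\ll N_{Q_\varepsilon}$. Letting $\varepsilon=1/k\to0$ in \eqref{smooth} gives $\mu\ll\mathfrak m$. $\Box$\medskip

The next lemma allows us to work with mild solutions from now on. We write $W_A(t)=\int_s^te^{(t-r)A}\sqrt C\,dW(r)$.

\begin{Lemma}\label{l2}
\begin{enumerate}
\item[]
\item[(i)] Every solution of \eqref{fpe} belongs to $\cS_{s,\zeta}(F)$.
\item[(ii)] If $\zeta(|x|)<\infty$, every $\mu\in\cS_{s,\zeta}(F)$ has $\sup_t\mu_t(|x|)<\infty$ and solves \eqref{fpe}.
\item[(iii)] Let $b$ be predictable with $\E\int_s^T|b|dt<\infty$, let the initial value $X(s)$ have law $\zeta$, and let
$$
X(t)=e^{(t-s)A}X(s)+\int_s^te^{(t-r)A}b(r)dr+W_A(t).
$$
If $F(t,X(t))=\E[b(t)\,|\,X(t)]$ for a.e.\ $t$, then the laws of $X(t)$ define an element of $\cS_{s,\zeta}(F)$.
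\end{enumerate}
\end{Lemma}
{\bf Proof}. (i) Let $h\in D(A^*)$, let $\phi\in C^1(\R)$ vanish on $[T,\infty)$, and put $u_\tau(t,x)=\phi(t+\tau)R_\tau\chi_h(x)$. By \eqref{exp}, $u_\tau$ is a test function and $L_0u_\tau=\partial_\tau u_\tau+\langle F,Du_\tau\rangle$. Also $u_T=0$ and $\int_0^Tu_\tau d\tau=Uu_0$. By the closed graph theorem, $k\mapsto\langle\cdot,A^*k\rangle$ is bounded from $D(A^*)$ to $L^1(\mu)$. So we may integrate \eqref{fpe} for $u_\tau$ over $\tau\in[0,T]$ and apply Fubini's theorem. This gives \eqref{mild} for $g=\phi\chi_h$, and then for \eqref{trig} by approximation.

(ii) The moment bound follows from \eqref{duh} with $\varphi=n\arctan(\sqrt{1+|x|^2}/n)$ and $n\to\infty$. Extend $u\in D(L_0)$ by zero for $t>T$, and put $g_\varepsilon(t)=\varepsilon^{-1}(u(t)-R_\varepsilon u(t+\varepsilon))$. Then $Ug_\varepsilon(t)=\varepsilon^{-1}\int_0^\varepsilon R_\tau u(t+\tau)d\tau$. Thus $Ug_\varepsilon\to u$ and $DUg_\varepsilon\to Du$ boundedly. By \eqref{exp}, $|g_\varepsilon|\le c(1+|x|)$ and $g_\varepsilon\to-L_0u+\langle F,Du\rangle$ for $t<T$. Now let $\varepsilon\to0$ in \eqref{mild}.

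(iii) The process $r\mapsto\langle X(r),e^{(t-r)A^*}h\rangle$ is an It\^o process with drift $\langle b(r),e^{(t-r)A^*}h\rangle$. It\^o's formula for $R_{t-r}\chi_h(X(r))$ gives \eqref{duh} for $\varphi=\chi_h$ and $t_0=s$. This implies \eqref{mild} for \eqref{trig}. $\Box$\medskip

We now state the assumption on the drift.

\begin{Hypothesis}\label{h2}
There are Borel maps $F_n\colon E_s\to H$, measures $\mu^n\in\cS_{s,\zeta}(F_n)$ and a countable dense set $\mathcal D\subset H$ such that, for all $h\in\mathcal D$,
\begin{enumerate}
\item[(i)] $\mu^n(E_s\setminus D(F))\to0$, and $\langle F_n,h\rangle\to\langle F,h\rangle$ $\mathfrak m$-a.e.\ on $D(F)\cap E_s$;
\item[(ii)] $\Lambda:=\sup_n\mu^n(|F_n|)<\infty$;
\item[(iii)] $\lim_{L\to\infty}\limsup_{n\to\infty}\mu^n\big((|\langle F_n,h\rangle|-L)^+\big)=0$.
\end{enumerate}
\end{Hypothesis}

Both (ii) and (iii) hold if $\sup_n\mu^n(\Phi(|F_n|))<\infty$ for a Young function that is superlinear, i.e.\ satisfies $\Phi(r)/r\to\infty$.

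\begin{Theorem}\label{tex}
Assume Hypotheses \ref{h1} and \ref{h2}. Then a subsequence of $(\mu^n)$ converges in total variation to some $\mu\in\cS_{s,\zeta}(F)$. For every Young function $\Phi$ and every Borel function $V\colon E_s\to[0,\infty]$,
\begin{equation}\label{fatou}
\mu(\Phi(|F|)+V)\le\sup_n\mu^n(\Phi(|F_n|)+V).
\end{equation}
\end{Theorem}
{\bf Proof}. We establish three claims. The first two use only part (ii) of Hypothesis \ref{h2}.\medskip

\noindent{\bf Claim 1}. For each $\varepsilon>0$ the set $\{R_\varepsilon^*\mu_t^n:\ n\ge1,\ t\in[s,T]\}$ is relatively compact in total variation.\medskip

\noindent{\bf Claim 2}. A subsequence of $(\mu^n)$ converges in total variation.\medskip

\noindent{\bf Claim 3}. Its limit $\mu$ satisfies \eqref{fatou} and \eqref{mild}.\medskip

\noindent{\bf Proof of Claim 1}. Apply \eqref{duh} to $\psi_L=1-e^{-|x|^2/L^2}$, for which $|D\psi_L|\le1/L$. This gives $\mu_t^n(\psi_L)\le\sup_{\tau\le T}\zeta(R_\tau\psi_L)+a\Lambda/L$. Hence
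\begin{equation}\label{ball}
\lim_{L\to\infty}\sup_{n,t}\mu^n_t(|x|>L)=0 .
\end{equation}
Writing $R_\varepsilon=R_{\varepsilon/2}R_{\varepsilon/2}$ and using \eqref{grad}, we get
$$
\|R_\varepsilon^*\delta_x-R_\varepsilon^*\delta_y\|_{TV}\le\kappa(\varepsilon/2)\,|e^{\varepsilon A/2}(x-y)| .
$$
Since $e^{\varepsilon A/2}$ is compact, the set $\{R_\varepsilon^*\delta_x:|x|\le L\}$ is totally bounded in total variation. With \eqref{ball} it follows that, for every $\eta>0$, all $R^*_\varepsilon\mu_t^n$ lie within $\eta$ of the convex hull of one finite set of measures. This proves the claim.\medskip

\noindent{\bf Proof of Claim 2}. By \eqref{duh},
$$
\int_s^{T-\tau}|\mu^n_{t+\tau}(\chi_h)-\mu_t^n(\chi_h)|\,dt\le T\sup_{t}\mu^n_t(|R_\tau\chi_h-\chi_h|)+a|h|\Lambda\tau .
$$
As $\tau\to0$, $R_\tau\chi_h\to\chi_h$ uniformly on balls. So by \eqref{ball} the right side tends to $0$ uniformly in $n$. By the Kolmogorov--Riesz theorem, the functions $t\mapsto\mu^n_t(\chi_h)$ are relatively compact in $L^1(s,T)$. Pass to a subsequence along which, for a.e.\ $t$, $\mu_t^n(\chi_h)$ converges for all $h\in\mathcal D$. By \eqref{ball} it then converges for all $h\in H$.

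For such $t$ the Fourier transforms of $R_\varepsilon^*\mu_t^n$ converge, by \eqref{exp}. By Claim 1 these measures converge in total variation. Now \eqref{smooth} and dominated convergence give
$$
\limsup_{n,k\to\infty}\|\mu^n-\mu^k\|_{TV}\le2\varepsilon+2\Lambda K(\varepsilon).
$$
Letting $\varepsilon\to0$ shows that the subsequence is Cauchy.\medskip

\noindent{\bf Proof of Claim 3}. We have $\mu\ll\mathfrak m$ by Lemma \ref{l1}, and $\mu$ is concentrated on $D(F)$. So the convergence in (i) holds $\mu$-a.e., and $|F|\le\liminf|F_n|$ $\mu$-a.e. For uniformly bounded Borel functions $f_n$, Claim 2 gives
\begin{equation}\label{swap}
\mu^n(f_n)-\mu(f_n)\to0 .
\end{equation}
Apply this to $f_n=(\Phi(|F_n|)+V)\wedge L$, use Fatou's lemma and let $L\to\infty$. We obtain \eqref{fatou}, and in particular $\mu(|F|)\le\Lambda$. Next we show that
\begin{equation}\label{flux}
\mu^n(f\langle F_n,h\rangle)\to\mu(f\langle F,h\rangle)\qquad\forall\,f\in\mathcal B_b(E_s),\ h\in H .
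\end{equation}
Let $h\in\mathcal D$. If the scalar products are truncated at $\pm L$, then \eqref{flux} follows from \eqref{swap} and dominated convergence. The truncation is removed using (iii) and $\mu(|F|)<\infty$. By (ii) the convergence extends to all $h\in H$. Finally, for $g$ as in \eqref{trig},
$$
DUg(t,x)=i\int_0^T\one_{\{t+\tau\le T\}}\,e^{i\omega(t+\tau)}R_\tau\chi_h(x)\,e^{\tau A^*}h\,d\tau .
$$
So \eqref{flux} and dominated convergence in $\tau$ give $\mu^n(\cL_{F_n}g)\to\mu(\cL_Fg)$. This proves \eqref{mild}. $\Box$

\begin{Corollary}\label{cb}
If $G\colon E_s\to H$ is bounded and Borel, then $\cS_{s,\zeta}(G)\neq\emptyset$ for every $\zeta\in\mathcal P(H)$.
\end{Corollary}
{\bf Proof}. Choose uniformly bounded Lipschitz maps $G_n\to G$ $\mathfrak m$-a.e. Solve \eqref{sde} with drift $G_n$, and apply Lemma \ref{l2}(iii) and Theorem \ref{tex}. $\Box$\medskip

This is the time-dependent counterpart of the existence result in \cite{Ku}. The solution is unique by Proposition \ref{stab} below.

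\begin{Corollary}\label{cs}
Let $F_\alpha$, $\alpha\in(0,1]$, be bounded Borel maps with $|F_\alpha|\le|F|$. Assume that $\langle F_\alpha,h\rangle\to\langle F,h\rangle$ on $D(F)$ as $\alpha\to0$, for all $h\in D(A)$. Let $\mu^\alpha\in\cS_{s,\zeta}(F_\alpha)$. Then Theorem \ref{tex} applies along every sequence $\alpha_n\to0$, and so $\cS_{s,\zeta}(F)\ne\emptyset$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\sup_\alpha\mu^\alpha(|F|)<\infty$, and $|\langle F-F_\alpha,h\rangle|\le\alpha c(h)|F|$ on $D(F)$ for all $h\in D(A)$.
\item[(b)] $\sup_\alpha\mu^\alpha(\Phi(|F|))<\infty$ for some superlinear Young function $\Phi$.
\end{enumerate}
\end{Corollary}
{\bf Proof}. In both cases $\mu^\alpha$ is concentrated on $D(F)$, and only Hypothesis \ref{h2}(iii) in case (a) needs an argument. If $L\ge|h|\,\|F_\beta\|_\infty$, then
$$
(|\langle F_\alpha,h\rangle|-L)^+\le(\alpha+\beta)c(h)|F| .
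$$
Integrate against $\mu^\alpha$, and let $\alpha\to0$ and then $\beta\to0$. $\Box$

\begin{Remark}\em
The conditions on $F_\alpha$ in case (a) form Hypothesis 2.2 of \cite{BDR10}. Let $P^\alpha_{s,t}$ be the transition operators for $F_\alpha$. The moment bound in (a) holds if some Borel function $V\ge|F|$ satisfies
$$
P^\alpha_{s,t}V(t,\cdot)\le cV(t,\cdot),\qquad\int_s^T\zeta(V(t,\cdot))\,dt<\infty .
$$
In \cite{BDR10} this is assumed for $V^2$, with $V\ge1$. So \cite[Theorem 2.5]{BDR10} holds without its continuity assumption. Its moment bounds are proved there uniformly in $\alpha$ without that assumption, and they pass to $\mu$ by \eqref{fatou} and the weak continuity of $\mu_t$. In case (b) one may take $F_\alpha=\one_{D(F)}F/(1+\alpha|F|)$ for any measurable $F$.
\end{Remark}

\section{Uniqueness and Chapman--Kolmogorov equations}

We compare an arbitrary solution with the solution for a bounded drift. As in \cite{BDR11} and \cite{BDRS}, we test against the solution of an approximate backward equation. Those papers estimate its gradient in $L^2(\mu)$ by an energy inequality. We estimate it uniformly, and keep track of its dependence on the size of the drift.

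\begin{Proposition}\label{stab}
Let $G$ be Borel with $|G|\le M$, and let $\varepsilon\in(0,T]$ satisfy $2MK(\varepsilon)\le1$. Then for all $\mu\in\cS_{s,\zeta}(F)$ and $\nu\in\cS_{s,\zeta}(G)$,
$$
\|\mu-\nu\|_{TV}\le2\big(T\kappa(\varepsilon)+K(\varepsilon)\big)\,\mu(|F-G|).
$$
\end{Proposition}
{\bf Proof}. Let $f\in\mathcal B_b(E_s)$ with $|f|\le1$. Choose $\lambda$ with $M\int_0^Te^{-\lambda\tau}\kappa(\tau)d\tau<1$. By \eqref{grad}, the map $g\mapsto f+\langle G,DUg\rangle$ is a contraction of $\mathcal B_b(E_s)$ for the norm $\sup e^{\lambda t}|g(t,x)|$. So $\cL_Gg=f$ for some $g\in\mathcal B_b(E_s)$. Put $u=Ug$, and note that $\|Du\|_\infty<\infty$.

For $t<T$ and $x\in H$, Corollary \ref{cb} provides $\nu^{t,x}\in\cS_{t,\delta_x}(G)$. By \eqref{mild}, $u(t,x)=\nu^{t,x}(f)$. Hence $|u|\le T$, independently of $M$. Extend $u$ and $g$ by zero for $t>T$. Then
$$
u(t)=R_\varepsilon u(t+\varepsilon)+\int_0^\varepsilon R_\tau g(t+\tau)\,d\tau .
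$$
By \eqref{grad},
$$
\|Du\|_\infty\le T\kappa(\varepsilon)+K(\varepsilon)(1+M\|Du\|_\infty).
$$
Therefore $\|Du\|_\infty\le2(T\kappa(\varepsilon)+K(\varepsilon))$. Finally, $f=\cL_Fg+\langle F-G,Du\rangle$ and $\mu(\cL_Fg)=\zeta(u(s))=\nu(f)$. So $\mu(f)-\nu(f)=\mu(\langle F-G,Du\rangle)$, and the assertion follows. $\Box$

\begin{Hypothesis}\label{hp}
There are $p\in[2,\infty)$ and $c_0>0$ such that $\kappa(t)\le c_0t^{1/p-1}$ for $t\in(0,T]$.
\end{Hypothesis}

This holds with $p=2$ if $C^{-1}\in L(H)$. If $-A$ is self-adjoint with eigenvalues $0<\lambda_k\uparrow\infty$ and $C=(-A)^{-\gamma}$, then
\begin{equation}\label{diag}
\kappa(t)^2=\sup_k\frac{2\lambda_k^{1+\gamma}}{e^{2\lambda_kt}-1}\le ct^{-1-\gamma}.
\end{equation}
So for $\gamma\in[0,1)$ it holds with $p=2/(1-\gamma)$. Let us introduce
$$
\Theta_\mu(M)=\mu\big((|F|-M)^+\big),\qquad\cS^\Phi_{s,\zeta}=\{\mu\in\cS_{s,\zeta}(F):\ \mu(\Phi(|F|))<\infty\}.
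$$
Let $\nu^M$ be the mild solution starting from $(s,\zeta)$ for the drift that equals $F\min(1,M/|F|)$ on $D(F)$ and $0$ elsewhere.

\begin{Theorem}\label{tun}
Assume Hypotheses \ref{h1} and \ref{hp}.
\begin{enumerate}
\item[(i)] There are $c$ and $M_0\geq1$, depending only on $c_0,p,T$, such that
$$
\|\mu-\nu^M\|_{TV}\le cM^{p-1}\Theta_\mu(M)\qquad\forall\,\mu\in\cS_{s,\zeta}(F),\ M\ge M_0 .
$$
In particular, $\nu^M\to\mu$ in total variation if $|F|\in L^p(\mu)$.
\item[(ii)] If the Young function $\Phi$ satisfies \eqref{div}, then $\cS^\Phi_{s,\zeta}$ has at most one element.
\end{enumerate}
\end{Theorem}
{\bf Proof}. (i) For large $M$ take $\varepsilon=(2c_0pM)^{-p}$ in Proposition \ref{stab}. Then $K(\varepsilon)\le1/(2M)$ and $\kappa(\varepsilon)\le c_0(2c_0pM)^{p-1}$. The last assertion follows from $M^{p-1}\Theta_\mu(M)\le\mu(|F|^p\one_{\{|F|>M\}})$.

(ii) By convexity, $\Phi(r)=\int_{[0,\infty)}(r-M)^+\eta(dM)$ for a locally finite measure $\eta\ge0$. For $M\ge1$ we have $\int_1^\infty(r-M)^+r^{-p-1}dr=M^{1-p}/(p(p-1))$. Thus Fubini's theorem gives
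\begin{equation}\label{orl}
\mu(\Phi(|F|))=\int\Theta_\mu\,d\eta,\qquad\quad\eqref{div}\iff\int_{[1,\infty)}M^{1-p}\eta(dM)=\infty .
\end{equation}
For $\mu,\mu'\in\cS^\Phi_{s,\zeta}$ this forces
$$
\liminf_{M\to\infty}M^{p-1}\big(\Theta_\mu(M)+\Theta_{\mu'}(M)\big)=0 .
$$
By (i) and the triangle inequality, $\mu=\mu'$. $\Box$\medskip

We pass to \eqref{ck}. Fix $\Phi$ satisfying \eqref{div}, and let $H_s=\{x\in H:\cS^\Phi_{s,\delta_x}\neq\emptyset\}$. For $x\in H_s$ let $p_{s,t}(x,dy)dt$ be the unique element of $\cS^\Phi_{s,\delta_x}$, in its weakly continuous version.

\begin{Theorem}\label{tck}
Assume Hypotheses \ref{h1} and \ref{hp}. Let $\mu\in\cS^\Phi_{r,\zeta}$ and $r\le s<T$. Then $H_s$ contains a Borel set of full $\mu_s$-measure on which the $p_{s,t}$ are Borel kernels, and
$$
\mu_t=\int_Hp_{s,t}(x,\cdot)\,\mu_s(dx)\qquad\forall\,t\in[s,T].
$$
In particular, \eqref{ck} holds for all $0\le r<s<t\le T$ and all $x\in H_r$.
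\end{Theorem}

The proof rests on the next lemma. In finite dimensions it follows from the superposition principle \cite{Tr}. We derive it directly from a form of the classical $L^1$-dissipativity of Kolmogorov operators.

\begin{Lemma}\label{ldis}
Let $\mu\in\cS_{s,\zeta}(F)$. Then there is a Borel kernel $q$ from $H$ to $E_s$ with $\mu=\int q(x,\cdot)\zeta(dx)$, such that $q(x,\cdot)\in\cS_{s,\delta_x}(F)$ for all $x$ in a Borel set of full $\zeta$-measure.
\end{Lemma}
{\bf Proof}. We first show that
\begin{equation}\label{kato}
\zeta\big((Ug(s))^+\big)\le\mu\big((\cL_Fg)^+\big)\qquad\forall\,g\in\mathcal B_b(E_s).
\end{equation}
The set of $g$ satisfying \eqref{kato} is closed under bounded pointwise convergence. So we may assume that $g$ is a real trigonometric polynomial. Then $w=Ug$ and $Dw$ are bounded and continuous. Let $\beta(z)=k^{-1}\log((1+e^{kz})/2)$. This function is convex, $\beta(0)=0$ and $0<\beta'<1$. Let $s=t_0<\dots<t_n=T$ have equal steps $\varepsilon$. The inequality $\beta(y+z)\le\beta(y)+\beta'(y+z)z$ and Jensen's inequality give
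$$
\beta(w(t_j))\le R_\varepsilon[\beta(w(t_{j+1}))]+\beta'(w(t_j))\int_{t_j}^{t_{j+1}}R_{r-t_j}g(r)\,dr .
$$
Integrate against $\mu_{t_j}$, apply \eqref{duh} to the first term on the right, and sum over $j$. Since $w(T)=0$, we find that $\zeta(\beta(w(s)))$ is at most
$$
\sum_j\int_{t_j}^{t_{j+1}}\!\Big[\mu_{t_j}\big(\beta'(w(t_j))R_{r-t_j}g(r)\big)-\mu_r\big(\langle F(r),DR_{t_{j+1}-r}[\beta(w(t_{j+1}))]\rangle\big)\Big]dr .
$$
As $\varepsilon\to0$ this tends to $\mu(\beta'(w)\cL_Fg)$, by the weak continuity of $\mu_t$, by \eqref{exp} and by dominated convergence. The limit is at most $\mu((\cL_Fg)^+)$. Letting $k\to\infty$ gives \eqref{kato}.

Let $B\subset H$ be Borel. By \eqref{kato} for $\pm g$, the functional $\cL_Fg\mapsto\zeta(\one_BUg(s))$ is well defined on a subspace of $L^1(\mu)$, and it is dominated by $f\mapsto\mu(f^+)$. By the Hahn--Banach theorem it has the form $f\mapsto\mu(\rho f)$ with $0\le\rho\le1$. So $\rho\mu$ and $(1-\rho)\mu$ satisfy \eqref{mild} with initial measures $\one_B\zeta$ and $\one_{H\setminus B}\zeta$.

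Take refining finite partitions $\mathcal A_n$ that generate the Borel $\sigma$-algebra of $H$, and discard their $\zeta$-null atoms. Iterating the splitting gives
$$
\mu=\sum_{B\in\mathcal A_n}\zeta(B)\mu^{n,B},\qquad\mu^{n,B}\in\cS_{s,\zeta(\cdot|B)}(F).
$$
The measures $\Pi_n=\sum_B(\one_B\zeta)\otimes\mu^{n,B}$ on $H\times E_s$ all have marginals $(T-s)\zeta$ and $\mu$. Hence a subsequence converges weakly to a measure $\Pi=\zeta(dx)q(x,\cdot)$ with these marginals. Since the marginals are fixed, approximation by bounded continuous functions gives $\Pi_n(\psi\otimes f)\to\Pi(\psi\otimes f)$ for all $\psi\in\mathcal B_b(H)$ and $f\in L^1(\mu)$. By martingale convergence,
$$
\Pi(\psi\otimes\cL_Fg)=\lim_n\zeta\big(\E_\zeta[\psi\,|\,\mathcal A_n]\,Ug(s)\big)=\zeta(\psi\,Ug(s)).
$$
So for $\zeta$-a.e.\ $x$ we have $q(x,|F|)<\infty$, and $q(x,\cL_Fg)=Ug(s,x)$ for the countably many functions \eqref{trig}. $\Box$\medskip

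\noindent{\bf Proof of Theorem \ref{tck}}. By Lemma \ref{l1}, the restriction of $\mu$ to $E_s$ lies in $\cS^\Phi_{s,\mu_s}$. Let $q$ be its kernel from Lemma \ref{ldis}. Since $\int q(x,\Phi(|F|))\mu_s(dx)<\infty$, we have $q(x,\cdot)\in\cS^\Phi_{s,\delta_x}$ on a Borel set of full $\mu_s$-measure. On this set $q(x,\cdot)=p_{s,t}(x,dy)dt$ by Theorem \ref{tun}. For $\varphi\in C_b(H)$, the number $p_{s,t}(x,\varphi)$ is the limit of its averages over short time intervals, so it is Borel in $x$. The asserted identity, tested with $\varphi$, holds for a.e.\ $t$. By continuity it holds for all $t$. $\Box$

\section{Sharpness of the assumptions}

In this section $s=0$, $T=1$ and $\zeta=\delta_0$. We first show that Hypothesis \ref{h2}(iii) cannot be dropped. Thus a bound on $\mu^n(\Phi(|F_n|))$ guarantees existence only for superlinear $\Phi$.

\begin{Proposition}
Let $H=\R$, $A=0$, $C=1$, $F(x)=x^{-2}\one_{\{x<0\}}$ and $F_n=\min(F,n|x|)$. Then parts (i) and (ii) of Hypothesis \ref{h2} hold, but $\cS_{0,\delta_0}(F)=\emptyset$.
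\end{Proposition}
{\bf Proof}. Let $X_n$ solve \eqref{sde} with drift $F_n$. Since $xF_n(x)\le0$, we have $\E X_n(1)^2\le1$. Hence $\mu^n(|F_n|)=\E X_n(1)\le1$.

Suppose that $\mu$ is a mild solution for $F$, and put $\sigma=\int_0^1\mu_tdt$. For $\varphi\in C_c^\infty(\R)$, combine \eqref{duh} with \eqref{mild} for $g=\varphi''/2$. This gives $(\frac12\sigma'-F\sigma)'=\mu_1-\delta_0$ in the sense of distributions. Therefore
$$
\tfrac12\sigma'=F\sigma+\mu_1((-\infty,x])-\one_{\{x\ge0\}},
$$
where the constant of integration vanishes because $\sigma$ and $F\sigma$ are finite measures. So $\sigma$ has a locally absolutely continuous density, nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. Since $F\sigma$ is finite, the density vanishes at $0$. Thus $\sigma=0$, a contradiction. $\Box$\medskip

By the \emph{heat model with parameter} $\gamma\ge0$ we mean $H=L^2(0,1)$, the Dirichlet Laplacian $A$ and $C=(-A)^{-\gamma}$. The eigenvectors of $-A$ are denoted by $e_k$, with eigenvalues $\lambda_k=\pi^2k^2$.

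\begin{Theorem}\label{tsharp}
Consider either of the following cases, in which Hypothesis \ref{hp} holds.
\begin{enumerate}
\item[(a)] Hypothesis \ref{h1} holds, $C^{-1}\in L(H)$ and $p=2$.
\item[(b)] The heat model with $\gamma\in(0,1)$, and $p=2/(1-\gamma)$.
\end{enumerate}
Then there are a Borel map $F\colon E_0\to H$ and two different solutions $\mu^\pm$ of \eqref{fpe} with $\Theta_{\mu^\pm}(M)\le cM^{1-p}$ for $M\ge1$. Both belong to $\cS^\Phi_{0,\delta_0}$ for every Young function $\Phi$ that violates \eqref{div}.
\end{Theorem}

The prototype of (a) is the Bessel equation started at $0$, which has a positive and a negative solution \cite{Ch}. In (b) the sign is handed down from high to low frequencies. We need the following lemma.

\begin{Lemma}\label{lmaj}
Let $N$ be a continuous centered Gaussian process on a bounded interval $[0,t_*]$, with $N(0)=0$ and $\E|N(u)-N(v)|^2\le c|u-v|$. Then there is an absolutely continuous process $Y$ adapted to $N$, with $Y(0)=0$, such that for all $t>0$ and $q<\infty$
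$$
Y(t)>|N(t)|,\qquad\|Y'(t)\|_{L^q(\P)}\le c_qt^{-1/2}.
$$
\end{Lemma}
{\bf Proof}. Put
$$
S(t)=\int_0^t\int_0^u\frac{|N(u)-N(v)|^4}{(u-v)^{5/2}}\,dv\,du .
$$
Minkowski's inequality gives $\|S'(t)\|_{L^q}\le c_qt^{1/2}$ and $\|S(t)\|_{L^q}\le c_qt^{3/2}$. The embedding $W^{3/8,4}(0,1)\subset C[0,1]$ and scaling give $|N(t)|^4\le c_*t^{1/2}S(t)$, with an absolute constant $c_*$. Since $|N(t)|<t^{1/2}+t^{-3/2}|N(t)|^4$, we can take $Y(t)=t^{1/2}+c_*S(t)/t$. $\Box$\medskip

\noindent{\bf Proof of Theorem \ref{tsharp}}. We use Markovian projection, as in \cite{Gy}. Let $b^\pm$ be integrable predictable processes that vanish after a time $t_0\in(0,1]$. Put
$$
X^\pm(t)=W_A(t)+\int_0^te^{(t-r)A}b^\pm(r)dr,
$$
and let $\mu^\pm$ be the law of $(t,X^\pm(t))$ under $dt\otimes\P$. Suppose that the restrictions of $\mu^\pm$ to $[0,t_0]\times H$ are carried by disjoint Borel subsets $\Gamma^\pm$. Define $F(t,x)=\E[b^\pm(t)\,|\,X^\pm(t)=x]$ on $\Gamma^\pm$, using jointly Borel versions, and $F=0$ elsewhere. By Lemma \ref{l2}, $\mu^+$ and $\mu^-$ are different solutions of \eqref{fpe} for this one drift. Suppose also that
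\begin{equation}\label{bb}
\|b^\pm(t)\|_{L^{2p}(\P)}\le ct^{-1/p}.
\end{equation}
Then Jensen's inequality gives, for $M\ge1$,
$$
\Theta_{\mu^\pm}(M)\le c\int_0^{M^{-p}}t^{-1/p}dt+cM^{1-2p}\int_{M^{-p}}^1t^{-2}dt\le cM^{1-p}.
$$
The last assertion of the theorem then follows from \eqref{orl}. It remains to construct $b^\pm$.

(a) Choose $h$ and $t_0$ such that $h_t=e^{(t_0-t)A^*}h\neq0$ on $[0,t_0]$. Apply Lemma \ref{lmaj} to
$$
N(t)=\langle W_A(t),h_t\rangle=\int_0^t\langle\sqrt Ch_r,dW(r)\rangle,
$$
and put $b^\pm(t)=\pm Y'(t)h_t/|h_t|^2$ for $t\le t_0$. Then \eqref{bb} holds. Moreover $\langle X^\pm(t),h_t\rangle=N(t)\pm Y(t)$, so we can take $\Gamma^\pm=\{t\le t_0,\ \pm\langle x,h_t\rangle>0\}$.

(b) For $n\ge0$ let $t_n=4^{-n}$ and $\sigma_n=\pi^{-\gamma}t_n^{1-1/p}$. We take $W$ to be defined for all positive times. The processes
$$
N_n(\tau)=\sigma_n^{-1}\langle W_A(t_n\tau),e_{2^n}\rangle,\qquad\tau\in[0,2],
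$$
all have the same law, since each solves $dN=-\pi^2N\,d\tau+dB$, $N(0)=0$, for a standard Brownian motion $B$. Let $Y_n$ be given by Lemma \ref{lmaj}. Put $Z_n=\theta Y_n$, where $\theta\in C^1(\R)$ is supported in $[1/8,2]$ and equals $1$ on $[1/4,1]$. Define
$$
b^\pm(t)=\pm\sum_{n\ge0}\frac{\sigma_n}{t_n}\,(Z_n'+\pi^2Z_n)(t/t_n)\,e_{2^n}.
$$
For each $t$ at most three terms are nonzero, and in these $\sigma_n/t_n\le ct^{-1/p}$. This gives \eqref{bb}. Since $\lambda_{2^n}=\pi^2/t_n$, we have
$$
\langle X^\pm(t),e_{2^n}\rangle=\sigma_n(N_n\pm Z_n)(t/t_n).
$$
So we can take $\Gamma^\pm=\bigcup_n(t_{n+1},t_n]\times\{\pm\langle x,e_{2^n}\rangle>0\}$. $\Box$

\begin{Remark}\em
(i) By \eqref{bb}, both $\mu^\pm$ integrate $|x|^2+|F|+|x|^2|F|$. For $m$-quasi-dissipative drifts this condition gives uniqueness \cite[Theorem 3.4]{BDR10}, a result that Theorem \ref{tun} does not contain. The example shows that it does not extend to measurable drifts.

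(ii) A restriction on the class is needed even when a solution with $|F|\in L^2(\mu)$ exists. In case (a) put $\omega(t)=\log(e/t)$, $y(t)=t^{1/2}\omega(t)$ and $Z(t)=c_*S(t)/(t\omega(t)^3)$. Then $|N|<y+|N|^4/y^3\le y+Z$, so $N-Z<y<N+Z+2y$. Use $-Z$ and $Z+2y$ in place of $-Y$ and $Y$. We again obtain two different solutions. Since $\|Z'(t)\|_{L^2}\le ct^{-1/2}\omega(t)^{-3}$, we have $|F|\in L^2(\mu^-)$.
\end{Remark}

In the heat model, $\gamma=1$ corresponds to $p=\infty$. One might therefore expect uniqueness for bounded drifts at $\gamma=1$. After the substitution $X\mapsto(-A)^{1/2}X$, this is the critical equation for which Priola \cite{Pr} proved weak uniqueness with autonomous, locally H\"older continuous drift. The expectation is false, so Theorem \ref{tun} covers the whole possible range of $\gamma$. The construction borrows von Neumann's idea of correcting errors by repeated majority votes \cite{vN}.

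\begin{Theorem}
In the heat model with $\gamma\ge1$ there is a bounded Borel map $F\colon E_0\to H$ for which \eqref{fpe} has two different solutions. They are the marginal laws of two solutions of \eqref{sde} with $X(0)=0$.
\end{Theorem}
{\bf Proof}. Let $v$ run over the finite words in $\{1,2,3\}$. Write $n$ for the length of $v$, and put $l_n=16^{-n}$. Choose distinct integers $k_v\in[4^n,2\cdot4^n)$. Write $e_v,\lambda_v$ for $e_{k_v},\lambda_{k_v}$, and $x_v=\langle x,e_v\rangle$. Then $\pi^2\le\lambda_vl_n\le4\pi^2$.

Starting from $J_\emptyset=(0,1]$, cut each $J_v=(t_v-l_n,t_v]$ into $16$ equal half-open intervals. Call the last four $J_{v1},J_{v2},J_{v3},I_v$, in this order. The intervals $I_v$ are pairwise disjoint. With $O_v=[t_v,t_v+3l_n]$ we have $I_v\subset O_{vj}$ for $j=1,2,3$.

The processes $Z_v=\langle W_A,e_v\rangle$ are independent. The rescaled process $\tau\mapsto Z_v(l_n\tau)/l_n$ is an Ornstein--Uhlenbeck process started at $0$, with rate in $[\pi^2,4\pi^2]$. Its noise coefficient is $\lambda_v^{-\gamma/2}l_n^{-1/2}$, which is at most $1$ because $\gamma\ge1$. Hence there is $L$ such that
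$$
\P\Big(\sup_{O_v}|Z_v|>Ll_n\Big)\le\frac1{12}\qquad\forall\,v .
$$
Put $M=16e^{16\pi^2}(L+1)$ and $\psi(r)=\max(-1,\min(1,r))$. Define
$$
F(t,x)=\sum_vf_v(t,x)e_v,\qquad f_v(t,x)=M\one_{I_v}(t)\,\psi\Big(\frac{{\rm median}(x_{v1},x_{v2},x_{v3})}{l_{n+1}}\Big).
$$
Then $|F|\le M$, and $F$ is odd in $x$.

Fix $N\geq1$. For $t\ge0$ define
$$
X^N_v(t)=Z_v(t)+\int_0^te^{-\lambda_v(t-r)}b_v^N(r)\,dr,
$$
where $b_v^N=M\one_{I_v}$ if $n\ge N$, and $b_v^N(r)=f_v(r,X^N(r))$ if $n<N$. This is a downward recursion in $n$, since $f_v$ involves only the coordinates $v1,v2,v3$. It is nondecreasing in these coordinates, so downward induction shows that $b_v^N$ and $X_v^N$ are nonincreasing in $N$. Denote their limits by $b_v$ and $X_v$. The process
$$
X(t)=W_A(t)+\int_0^te^{(t-r)A}\sum_vb_v(r)e_v\,dr
$$
is adapted and has coordinates $X_v$. Since $f_v(r,\cdot)$ is continuous, $b_v(r)=f_v(r,X(r))$. So $X$ solves \eqref{sde}.

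For fixed $N$, call $v$ \emph{good} if $X_v^N\ge l_n$ on $O_v$. Suppose that $n=N$, or that at least two of $v1,v2,v3$ are good. Then $b_v^N=M$ on $I_v$, and so on $O_v$
$$
X_v^N-Z_v\ge\frac{Ml_n}{16}\,e^{-4\lambda_vl_n}\ge(L+1)l_n .
$$
In that case $v$ is good unless $\sup_{O_v}|Z_v|>Ll_n$. The events that $v1$, $v2$, $v3$ are good are independent, because they depend on disjoint families of the $Z_w$. Since $\frac1{12}+3(\frac16)^2=\frac16$, downward induction shows that every $v$ with $n\le N$ is good with probability at least $5/6$. Taking $v=\emptyset$ and $N\to\infty$ gives $\P(X_\emptyset(1)\ge1)\ge5/6$.

Since $F$ is odd, $-X$ solves \eqref{sde} with noise $-W$. By continuity of $X_\emptyset$, the laws of $X(t)$ and $-X(t)$ differ for all $t$ close to $1$. Both families of laws solve \eqref{fpe} by It\^o's formula. $\Box$

\section{Applications}

Let $\mathcal O=(0,1)^d$ with $d\le3$, let $H=L^2(\mathcal O)$, and let $A$ be the Dirichlet Laplacian. We write $|\cdot|_q$ for the norm of $L^q(\mathcal O)$. Assume that, as quadratic forms,
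$$
c^{-1}(-A)^{-\gamma}\le C\le c(-A)^{-\gamma},\qquad\gamma\in[0,1),\quad\gamma>\frac d2-1 .
$$
Then $Q_t$ is comparable to the covariance for $C=(-A)^{-\gamma}$. By \eqref{diag}, Hypotheses \ref{h1} and \ref{hp} hold with $p=2/(1-\gamma)$.

Let $m\ge1$, $D(F)=[0,T]\times L^{2m}(\mathcal O)$ and $F(t,x)(\xi)=f(t,\xi,x(\xi))$. We assume only that $f$ is Borel and that, for some finite nonnegative $c_1,c_2\in L^1(0,T)$,
\begin{enumerate}
\item[(f1)] $|f(t,\xi,z)|\le c_1(t)(1+|z|^m)$,
\item[(f2)] $f(t,\xi,z)\,{\rm sign}\,z\le c_2(t)(1+|z|)$.
\end{enumerate}
The example in \cite[Section 4]{BDR10} is a special case, with $d=1$, $\gamma=0$, $c_1\in L^2$ and $f$ continuous in $(t,z)$. Uniqueness for it was obtained in \cite{BDR11} and \cite{BDRS}.

\begin{Proposition}
If $\zeta(|x|_{2m}^m)<\infty$, then \eqref{fpe} has a solution. If moreover $c_1\in L^p(0,T)$ and $\zeta(|x|_{2m}^{mp})<\infty$, then it has exactly one solution with $|F|\in L^p(\mu)$. For $c_1\in L^p(0,T)$, equation \eqref{ck} holds for all $x\in L^{2m}(\mathcal O)$ and all $r<s<t$.
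\end{Proposition}
{\bf Proof}. Under $N_{Q_t}$, $t>0$, the value $x(\xi)$ is Gaussian with variance comparable to $\sum_k\lambda_k^{-1-\gamma}(1-e^{-2\lambda_kt})e_k(\xi)^2$. This is positive, and bounded uniformly in $t$ and $\xi$. In particular $\sup_t\E|W_A(t)|_q^q<\infty$ for all $q<\infty$.

Define $f_n$ by truncating $f$ at $\pm n$ and then convolving in $z$ with a standard mollifier supported in $[-1/n,1/n]$. The corresponding maps $F_n$ are bounded and Lipschitz in $x$. For every $(t,\xi)$ we have $f_n(t,\xi,z)\to f(t,\xi,z)$ for a.e.\ $z$. By Fubini's theorem and (f1), $F_n\to F$ $\mathfrak m$-a.e.

Use (f2) when $|y|>|w|+1$ and (f1) otherwise. This gives
$$
f_n(t,\xi,y+w)\,{\rm sign}\,y\le c_3(t)(1+|y|+|w|^m),
$$
where $c_3$ is a constant multiple of $c_1+c_2$. Let $X_n$ solve \eqref{sde} with drift $F_n$, using the same $W$ and the same $X(s)$ of law $\zeta$ for all $n$. Then $Y_n=X_n-W_A$ solves $\partial_tY_n=\Delta Y_n+f_n(t,\xi,Y_n+W_A)$. The standard $L^{2m}$-estimate for the heat equation yields
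$$
|Y_n(t)|_{2m}\le|X(s)|_{2m}+\int_s^tc_3(r)\big(1+|Y_n(r)|_{2m}+|W_A(r)|_{2m^2}^m\big)dr .
$$
By Gronwall's lemma and (f1), $|F_n(t,X_n(t))|$ is at most
$$
\Xi(t)=c\,c_1(t)\Big(1+|X(s)|_{2m}+|W_A(t)|_{2m}+\int_s^Tc_3(r)|W_A(r)|^m_{2m^2}dr\Big)^m .
$$
This majorant does not depend on $n$ and lies in $L^1(dt\otimes\P)$. Also $X_n(t)\in L^{2m}(\mathcal O)$ a.s. So Hypothesis \ref{h2} holds, and Theorem \ref{tex} and Lemma \ref{l2}(ii) give a solution $\mu$. Under the stronger assumptions $\Xi\in L^p(dt\otimes\P)$, so $|F|\in L^p(\mu)$ by \eqref{fatou}. The remaining assertions follow from Theorems \ref{tun} and \ref{tck} with $\Phi(r)=r^p$. $\Box$

\end{document}
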